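# Exact Quantum Machine Unlearning at the Cost of Membership Privacy Leakage

Claude

*Autonomous unpublished manuscript*

## Abstract

A Quantum Neural Network (QNN) can reveal which examples it was trained on. Su et al. demonstrated this and proposed three heuristics for Quantum Machine Unlearning (QMU). We ask how much an arbitrary attacker can learn, and how many measurement shots it takes to remove an example exactly. We treat adaptive training from noisy mini-batch sums, for any circuit, loss and shot count. Our unlearning algorithms leave the model and its stored training record with exactly the distribution produced by retraining. With Gaussian noise, the probability of rerunning training equals the worst-case membership advantage, which is optimal. This removes a factor $\sqrt R$ that earlier exact methods lose over $R$ adaptive rounds, for classical models as well. For training with $T$ single shots on $n$ examples, with added noise at the shot-noise level, a deletion costs at most $\min\{T,8T^{3/2}/n\}$ shots in expectation. An amortized lower bound of the same order holds for single-copy measurements, even for approximate unlearning.

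## I. INTRODUCTION

Quantum Machine Learning (QML) fits parameterized circuits to data using measurement outcomes. Each outcome costs one run of the circuit, called a shot, so training is expensive to repeat.

Trained models also carry privacy risks. A Membership Inference Attack (MIA) tries to decide whether a given example was used in training [1]. Machine Unlearning (MU) removes the influence of an example when its owner withdraws it. Unlearning is *exact* if its result has the same distribution as retraining without that example.

Su et al. [2] found membership leakage in two QNN architectures. They reduced it for withdrawn classes by gradient ascent, Fisher-based dampening, and a combination of the two. Their evidence concerns particular trained attacks and does not bound the distance from retraining. They also observed that gradient ascent breaks down at low shot counts. Classical coupling methods offer exactness [3–5], but for general adaptive training their cost can exceed the level set by the leakage by the square root of the number of rounds.

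We study two questions: how much membership information can any attacker extract, and what does it cost to remove it exactly? For the first, we reduce the influence of one example on the whole training history to independent scalars, which we call *witnesses*. Each witness can be extracted after training with at most one evaluation of that example, without knowing any Born probability. For the second, we unlearn by coupling the witnesses. This gives three results.

1. With Gaussian noise, exact unlearning reruns training with probability equal to the worst-case membership advantage, at any shot count (Theorem 2).
2. With $T$ single shots and noise at the shot-noise level, exact unlearning costs $O(\min\{T,T^{3/2}/n\})$ shots (Theorem 3). The algorithm inspects only a small random part of the history.
3. This order is optimal in the worst case, even if a constant error is allowed (Theorem 4).

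Section II reviews earlier work. Section III defines the model and bounds the leakage. Section IV gives the unlearning algorithms and the lower bound, and Section V concludes.

## II. RELATED WORK

### A. Quantum machine learning

QNN gradients are usually estimated by the parameter-shift rule [6]. Adding noise to bounded gradient estimates gives differentially private training [7], which Q-ShiftDP adapts to finite shots [8]. Chen and Zhang studied the unlearning of poisoned data in QNNs numerically [9]. Ding, Huang and Xing [10] apply a Newton correction computed from classical shadows and bound its parameter error under local strong convexity. Their method is approximate, and its cost is exponential in the size of the light cone. Unlike ours, it needs no fresh copies of the data.

### B. Machine unlearning

Sharding achieves exactness by replacing the model with an ensemble trained on disjoint subsets [11]. Ullah et al. [3] instead introduced unlearning through total variation (TV) stability and coupling, which is the framework used here. Their coupling proceeds round by round and is not maximal. They note that a maximal one would improve their convex excess risk from $(\sqrt d/\rho n)^{4/5}$ to $\sqrt d/\rho n$, where $d$ is the dimension and $\rho$ is the unlearning cost relative to training.

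For $R$ adaptive linear queries with stability $\rho$, Ullah and Arora [4] obtain relative cost $O(\rho\sqrt R)$. They reach $\tilde O(\rho)$ for the special class of prefix-sum queries, and thereby excess population risk $\tilde O(1/\sqrt n+\sqrt d/\rho n)$ for smooth convex losses. The recent method of Yin et al. [5] also couples round by round.

Several of our tools are known. Adaptive private mechanisms can be represented as post-processings of independent pairs of distributions [12,13]. The tight membership bound for sampled Gaussian mechanisms is due to Mahloujifar et al. [14]. Random walks and Poisson numbers of trials are standard in Bernoulli factories [15,16]. Our lower bound uses the incompatibility of Pauli observables, as in [17]. To our knowledge, the new contributions are the use of the independent representation as an unlearning algorithm, the test that reads few witnesses, and the tight shot complexity.

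## III. MEMBERSHIP PRIVACY LEAKAGE IN QML

### A. Methods

#### 1. Quantum machine learning

A *probe* is an experiment on one example $z$ at a setting $c$, which specifies the circuit, the measurement and the post-processing. It returns a random $g\sim\nu(\cdot\mid c,z)$ with $\|g\|_2\le1$. A probe may be one shot, a clipped gradient estimate from many shots, or a normalized analytic gradient.

The law $\nu$ is unknown and includes hardware noise. We assume that it does not change over time, that probes are independent given their settings, and that examples can be prepared again. A withdrawn example remains available until its request has been served.

A training procedure fixes a number of rounds $R$, a sampling rate $q\in(0,1]$ and a noise law, and draws a seed $\omega$. Round $t$ has three steps.

1. Choose $c_t$ as any function of $\omega,y_1,\dots,y_{t-1}$.
2. Select each example independently with probability $q$, and probe each selected example at $c_t$.
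3. Add independent noise $\xi_t$ to the sum of the outcomes:
$$y_t=\sum_{i\text{ selected}}g_{t,i}+\xi_t .$$

The model is any function of $(\omega,y_1,\dots,y_R)$. This covers basic and hybrid QNNs with any optimizer. The stored *record* $S$ consists of $\omega$, the sums $y_t$, and the selected indices with their outcomes.

Let $n$ be the initial number of examples. Then $B=qn$ is the mean batch size and $T=BR$ is the mean number of probes. The procedure and its hyperparameters stay fixed when examples are deleted. Costs are counted in probes, and classical arithmetic is taken to be exact. We consider two modes.

**Gaussian mode.** Probes lie in $\mathbb R^d$ and $\xi_t\sim N(0,\sigma^2\mathbb 1)$, as in [7].

**Shot-noise mode.** Probes lie in $[-1,1]$, $B\ge1$, and $\xi_t$ has the Laplace density $f(r)=e^{-|r|/\sigma}/2\sigma$ with $\sigma=\sqrt B$. Sampling and measurement contribute variance at most $B$, and the added noise contributes $2B$. Hence
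$$\operatorname{Var}(y_t\mid c_t)\le3B. \tag{1}$$

#### 2. Threat model and membership inference attacks

Fix an example $z_u\in D$ and put $D_r=D\setminus\{z_u\}$. Let $S^-$ be the record of training on $D$ with the entries of $u$ erased and all sums $y_t$ unchanged.

The attacker knows the data and receives either $S^-$ or a record of training on $D_r$. Its *advantage* is its true-positive rate minus its false-positive rate. The largest possible advantage is the TV distance between the two laws. This attacker can simulate the inference-API attacker of [2] with any number of queries and shots.

### B. Results

Consider one round. Let $I\sim\mathrm{Bernoulli}(q)$ indicate that $u$ is selected, and let $g$ be the outcome of a probe of $z_u$. Subtracting the retained outcomes from $y$ leaves the residual $r=\xi+Ig$.

In shot-noise mode put $\eta=q(e^{1/\sigma}-1)$. Since $e^x-1\le1.72x$ on $[0,1]$,
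$$\eta\sqrt R\le1.72\,\sqrt T/n. \tag{2}$$
We use witnesses in this mode only when $\eta<1$. Define two laws, which depend on neither the data nor the circuit:

- In Gaussian mode, $Q=N(0,\sigma^2)$ and $P=(1-q)N(0,\sigma^2)+qN(1,\sigma^2)$.
- In shot-noise mode, $Q(x)=1/2$ and $P(x)=(1+\eta x)/2$ for $x=\pm1$.

**Lemma 1.** There are a classical randomized rule that computes a witness $x$ from $(I,g,\xi)$, and a classically samplable kernel $\Gamma(dr\mid g,x)$, such that for every fixed $g$:

(i) the pair $(x,r)$ has law $P(dx)\,\Gamma(dr\mid g,x)$;

(ii) $\int Q(dx)\,\Gamma(\cdot\mid g,x)$ is the law of $\xi$.

*Proof.* In Gaussian mode, draw an independent $\xi'\sim N(0,\sigma^2)$ and set
$$x_0=\langle g,\xi\rangle+\sqrt{1-\|g\|^2}\,\xi',\qquad x=I+x_0 .$$
Then $x_0\sim N(0,\sigma^2)$, so $x\sim P$. Also $r-xg=\xi-x_0g$. This vector is jointly Gaussian with $x_0$, is uncorrelated with it, and has covariance $\sigma^2(\mathbb 1-gg^{\mathsf T})$. It is therefore independent of $(I,x_0)$. This proves (i) with
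$$\Gamma(\cdot\mid g,x)=N\big(xg,\ \sigma^2(\mathbb 1-gg^{\mathsf T})\big).$$
The same calculation with $I=0$ proves (ii).

In shot-noise mode, set
$$h(r)=\frac q\eta\left(\frac{f(r-g)}{f(r)}-1\right).$$
The density ratio lies in $[e^{-1/\sigma},e^{1/\sigma}]$, so $|h|\le1$. Moreover $\int fh=0$, and $r$ has density $f(1+\eta h)$. Draw $x=\pm1$ with probabilities
$$\frac{(1+\eta x)(1+xh(r))}{2(1+\eta h(r))},$$
which sum to one. The joint density of $(x,r)$ is $P(x)f(r)(1+xh(r))$. This proves (i) with $\Gamma(dr\mid g,x)=f(r)(1+xh(r))\,dr$. Averaging over a fair sign proves (ii). To sample $\Gamma$, propose from $f$ and accept with probability $(1+xh)/2$. ∎

To extract the witness $X_t$ from a record, recover $c_t$, $I_t$ and $\xi_t$. If $I_t=1$, let $g_t$ be the stored outcome of $u$. Otherwise obtain $g_t$ from one fresh probe of $z_u$ at $c_t$. Then apply Lemma 1.

For a sequence $x=(x_1,\dots,x_R)$, define **Rebuild**$(x)$ as training on $D_r$ with a fresh seed and one change. In round $t$, probe $z_u$ once at the current setting to obtain $g_t$, draw the noise from $\Gamma(\cdot\mid g_t,x_t)$, and discard $g_t$. Write $\mathcal R(\cdot\mid x)$ for the law of the resulting record, and $P^R,Q^R$ for the product laws.

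**Lemma 2.** The pair $(X,S^-)$ has law $P^R(dx)\,\mathcal R(ds\mid x)$. The record of training on $D_r$ has law $\int Q^R(dx)\,\mathcal R(\cdot\mid x)$.

*Proof.* The fresh probes and coins used in extraction do not affect training, so we may regard them as drawn during their own rounds. Let $e_t$ denote the retained indices and outcomes of round $t$. By Lemma 1(i), conditional on the seed and all earlier rounds, $(x_t,e_t,g_t,r_t)$ has law
$$P(dx_t)\;\Pr(de_t\mid c_t)\;\nu(dg_t\mid c_t,z_u)\;\Gamma(dr_t\mid g_t,x_t).$$
The pair $(e_t,r_t)$ determines $y_t$. Multiply these kernels over $t$. The factors $P(dx_t)$ do not depend on the past and form $P^R$. The remaining factors are those of Rebuild$(x)$, which proves the first claim.

Now replace $P$ by $Q$. By Lemma 1(ii), $r_t$ has the ordinary noise law, independently of $e_t$, $g_t$ and the past. This is training on $D_r$. ∎

**Theorem 1.** Every MIA has advantage at most $\delta:=\mathrm{TV}(P^R,Q^R)$. In Gaussian mode a one-qubit model attains $\delta$. In shot-noise mode the advantage is at most $2\sqrt T/n$.

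*Proof.* By Lemma 2, the two records are images of $P^R$ and $Q^R$ under one kernel, which cannot increase TV distance.

For equality, encode $z_u$ as $|1\rangle$ and all other examples as $|0\rangle$. Let each probe return the measured bit, and let the model be $(y_1,\dots,y_R)$. In Gaussian mode its two laws are $P^R$ and $Q^R$. We call this the *one-qubit example*.

In shot-noise mode we may assume $\sqrt T/n<1/2$, so $\eta<1$. Since $\mathrm{KL}(P\|Q)\le\chi^2(P\|Q)=\eta^2$, Pinsker's inequality gives $\delta\le\eta\sqrt{R/2}$. Now apply (2). ∎

The Gaussian value is that of [14]. For $q=1$ it equals $2\Phi(\sqrt R/2\sigma)-1\le\sqrt R/\sigma$, where $\Phi$ is the standard normal distribution function.

### C. Impact of the shot count on MIA

The order $\sqrt T/n$ is sharp. Suppose $T\ge49$ and every probe returns $1$. By (1), $(n/T)\sum_ty_t$ is an unbiased estimate of the number of examples, with variance at most $3n^2/T$. By Chebyshev's inequality, it distinguishes $n$ from $n-s$ examples with advantage at least $1/2$, where $s=\lceil7n/\sqrt T\rceil$. One of the $s$ intermediate deletions therefore has advantage at least $1/(2s)\ge\min\{1,\sqrt T/n\}/16$.

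### D. Summary

The influence of one example passes through $R$ independent scalars with a known law. The resulting leakage bound is fixed by training, so repeated inference queries cannot exceed it.

## IV. QUANTUM MACHINE UNLEARNING

### A. Methods

Following [2], write $A_o$, $A_t$ and $A_u$ for the original, retrained and unlearned models. We call unlearning *exact* if the entire updated record has the law of a record of training on $D_r$. Then $A_u$ and $A_t$ have the same distribution of accuracies, and no attack distinguishes them. By induction, exactness extends to any sequence of requests chosen independently of the algorithm's randomness.

#### 1. Unlearning through witnesses

A *test* reads entries of $X$ and uses its own independent coins to keep or reject. Let $\alpha(x)$ be its probability of keeping when $X=x$. Call the test *valid* if $\alpha P^R\le Q^R$ as measures. Its rejection probability is $p=1-\int\alpha\,dP^R$.

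> **Algorithm 1. Exact QMU**
>
> **Input:** record $S$, withdrawn example $z_u$, a valid test.
>
> 1. Run the test. Extract each witness when it is first requested, and reuse that value afterwards.
> 2. If the test keeps, take $S^-$ as the new record. The model is unchanged.
> 3. Otherwise draw $x'$ classically from $(Q^R-\alpha P^R)/p$, and take Rebuild$(x')$ as the new record.
> 4. Erase $z_u$, the old record and all temporary values.

**Lemma 3.** Algorithm 1 is exact. Its expected cost is at most the cost of the test plus $p\,[T+(1-q)R]$.

*Proof.* Given $S$, the extractions are independent, so performing them on demand does not change their law. Given $X$, the decision is independent of $S^-$. By Lemma 2 the new record has law
$$\int\alpha(x)P^R(dx)\,\mathcal R(\cdot\mid x)+\int(Q^R-\alpha P^R)(dx)\,\mathcal R(\cdot\mid x)=\int Q^R(dx)\,\mathcal R(\cdot\mid x),$$
which is the law of retraining. A rebuild uses $q|D_r|R+R\le T+(1-q)R$ probes in expectation. ∎

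Step 3 is where the witnesses save work. A generic maximal coupling rejects with probability $p$ and then needs $1/p$ trial trainings on average to sample the remainder, so it saves nothing. Here the remainder is sampled classically, and training runs once.

#### 2. Likelihood test

In Gaussian mode, read all witnesses and compute
$$\Lambda(x)=\frac{dP^R}{dQ^R}(x)=\prod_{t=1}^R\Big(1-q+q\,e^{(2x_t-1)/2\sigma^2}\Big).$$
Keep with probability $\min\{1,1/\Lambda(X)\}$. In Step 3, propose $x'\sim Q^R$ and accept with probability $(1-\Lambda(x'))_+$, repeating until acceptance.

#### 3. Random-walk test

When batches are small, reading all $R$ witnesses costs about as much as training. In shot-noise mode we avoid this. Put $\kappa=\operatorname{artanh}\eta$ and $M=\lceil\sqrt R\rceil$.

> **Algorithm 2. Random-walk test**
>
> 1. Run a Poisson number of independent walks, with mean $\kappa R$.
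> 2. Each walk starts at $0$. At each step it picks a uniform index $t$ and moves by $X_t$. It stops when it reaches $\pm M$ or returns to $0$.
> 3. Keep if no walk ends at $+M$.

### B. Results

#### 1. Performance of the QMU methods

**Theorem 2.** For every Gaussian-mode procedure, Algorithm 1 with the likelihood test is exact. It rebuilds with probability $\delta$, and its expected cost is at most
$$\delta T+2(1-q)R\le(\delta+2/B)\,T .$$
In the one-qubit example, every exact method changes the model with probability at least $\delta$.

*Proof.* We have $\alpha P^R=\min\{P^R,Q^R\}$, so the test is valid and $p=\delta$. Extraction needs a probe only when $I_t=0$, which happens in $(1-q)R$ rounds on average. Lemma 3 gives exactness and the cost.

Two random variables differ with probability at least the TV distance between their laws. Together with Theorem 1, this proves the last claim. ∎

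Each proposal in Step 3 is accepted with probability $\delta$, so a request uses one classical proposal on average. The theorem does not depend on the number of shots in a probe.

Moreover, $(A_o,A_u)=(A_u,A_u)$ with probability at least $1-\delta$. An attacker who sees the models both before and after deletion thus has advantage at most $\delta$ in distinguishing that pair from a retrained model shown twice.

**Theorem 3.** For every shot-noise-mode procedure, an example can be unlearned exactly at expected cost at most
$$\min\{T,\ 8T^{3/2}/n\}.$$
More precisely, if $\eta<1$, Algorithm 1 with the random-walk test is exact and has expected cost at most
$$\kappa RM+\kappa R\,\big(\eta+R^{-1/2}\big)(T+R). \tag{3}$$

*Proof.* **One walk.** Fix $X=x$ and let $\mu=R^{-1}\sum_tx_t$. The steps are independent signs with mean $\mu$. Let $H(\mu)$ be the probability of ending at $+M$. For $0<|\mu|<1$, put $b=(1-\mu)/(1+\mu)$. The gambler's ruin formula gives
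$$H(\mu)=\frac{(1+\mu)/2}{1+b+\dots+b^{M-1}}=\frac{\mu}{1-b^M}.$$
The walk ends at $-M$ with probability $H(-\mu)=\mu b^M/(1-b^M)$. Hence $H(\mu)-H(-\mu)=\mu$.

The mean endpoint is therefore $M\mu$, and Wald's identity shows that the mean length is $M$. For $\mu<0$ we have $b>1$, so $H(\mu)\le1/(2M)$. Combining this with $H(\mu)=\mu+H(-\mu)$ gives
$$\mu_+\le H(\mu)\le\mu_++\frac1{2M}. \tag{4}$$
The mean length and (4) extend to $\mu\in\{0,\pm1\}$ by continuity.

**Validity.** Poisson thinning gives $\alpha(x)=e^{-\kappa RH(\mu)}$. Since $1+\eta x_t=\sqrt{1-\eta^2}\,e^{\kappa x_t}$,
$$\frac{P^R(x)}{Q^R(x)}=(1-\eta^2)^{R/2}e^{\kappa R\mu}\le e^{\kappa RH(\mu)}=\frac1{\alpha(x)}.$$
The test is therefore valid. The remainder $Q^R-\alpha P^R$ depends only on the number of plus signs. To sample it, draw that number from $R+1$ explicit weights and place the signs uniformly.

**Cost.** The walks read at most $\kappa RM$ witnesses on average. Under $P^R$, the variable $\mu$ has mean $\eta$ and variance at most $1/R$. Thus
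$$\mathbb E\mu_+\le\eta+\tfrac12\mathbb E|\mu-\eta|\le\eta+\frac1{2\sqrt R}.$$
By (4), $p\le\kappa R\,\mathbb EH(\mu)\le\kappa R(\eta+R^{-1/2})$. Lemma 3 now gives (3).

If $\sqrt T/n\ge1/8$, retrain at expected cost at most $T$. Otherwise (2) gives $\eta\le\eta\sqrt R\le0.215$, and hence $\kappa\le1.02\eta$. It follows that $p\le2.2\sqrt T/n$ and $\kappa RM\le3.6R\sqrt T/n$. Since $R\le T$, the total is at most $(3.6+4.4)T^{3/2}/n$. ∎

A request for $m$ examples can be served one example at a time or by retraining. Its expected cost is at most $\min\{T,8mT^{3/2}/n\}$.

#### 2. Performance on retained data

Exactness transfers every guarantee for retraining to $A_u$. We now quantify the effect of the added noise.

Let $\mathcal L(\theta)=n^{-1}\sum_{z\in D_r}\ell(\theta,z)$ be $\beta$-smooth on $\mathbb R^d$, with $\mathcal L(\theta_1)-\inf\mathcal L\le\Delta$. Suppose $\theta_{t+1}=\theta_t-\gamma v_t$, where, given the past, $\mathbb Ev_t=\nabla\mathcal L$ and $\mathbb E\|v_t\|^2\le C\|\nabla\mathcal L\|^2+V$. For $\gamma\le1/(C\beta)$, smoothness gives
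$$\mathbb E[\mathcal L(\theta_{t+1})\mid\theta_t]\le\mathcal L(\theta_t)-\frac\gamma2\|\nabla\mathcal L(\theta_t)\|^2+\frac{\beta\gamma^2V}2.$$
Summing over $t$ yields the standard bound [18] for a uniformly chosen iterate:
$$\mathbb E\|\nabla\mathcal L\|^2\le\frac{2\Delta}{\gamma R}+\beta\gamma V. \tag{5}$$

**Shot-noise mode.** Choose a uniform coordinate $j$ in each round. Use probes with mean $\partial_j\ell/G$, and set $v_t=dG(y_t/B)\mathbf e_j$. By (1), we can take $C=d$ and $V=3d^2G^2/B$. With $\gamma=\min\{1/(d\beta),\sqrt{2\Delta/(\beta VR)}\}$,
$$\mathbb E\|\nabla\mathcal L(A_u)\|^2\le\frac{2d\beta\Delta}R+2dG\sqrt{\frac{6\beta\Delta}T}.$$
Without added noise, the same argument gives $2$ in place of $6$. In this bound, preparing for exact unlearning costs a factor of three in shots.

Such probes exist when each angle controls one Pauli rotation. Shift $\theta_j$ by $\varsigma\pi/2$ for a fair sign $\varsigma$, and let $\mathbf o$ be the Pauli-$Z$ outcomes of one shot. Then $\mathbb E[\varsigma\mathbf o]=\partial_j\mathbf m$, where $\mathbf m$ is the vector of expectation values. A loss linear in $\mathbf m$ thus needs one shot per probe.

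The cross-entropy loss of [2] can also be probed without bias. Fix logits $W\mathbf m+\mathbf b$ with rows satisfying $\|W_l\|_1\le w$, and sample a class by a Bernoulli race [16]:

1. Propose class $l$ with probability proportional to $e^{b_l}$.
2. Take a Poisson number of unshifted shots, with mean $2w$. Pass each with probability $(1+W_l\cdot\mathbf o/w)/2$.
3. Accept $l$ if all shots pass, and otherwise repeat.

Class $l$ is accepted with probability $e^{W_l\cdot\mathbf m-w}\ge e^{-2w}$. The result is an exact softmax sample, obtained from at most $2we^{2w}$ shots on average. For true class $l^*$, one further shifted shot gives $\varsigma(W_l-W_{l^*})\cdot\mathbf o/2w$, which has mean $\partial_j\ell/2w$. Theorems 1–3 also allow cheaper, biased probes.

**Gaussian mode.** Take $q=1$, $\sigma=\sqrt R/\rho$, probes with mean $\nabla\ell/G$, and $v_t=Gy_t/n$. By Theorem 2, a deletion costs at most $\rho T$. Equation (5) with $C=1$ and $\gamma=1/\beta$ gives
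$$\mathbb E\|\nabla\mathcal L(A_u)\|^2\le\frac{2\beta\Delta}R+\frac{G^2}n+\frac{G^2dR}{(\rho n)^2}.$$

The same parameters apply to convex 1-Lipschitz losses on a convex domain of diameter one. Averaged projected subgradient descent then has expected excess empirical risk at most
$$\sqrt{\frac{\sup_t\mathbb E\|v_t\|^2}{R}}\le\sqrt{\frac1R+\frac d{(\rho n)^2}}.$$
For $R=\lceil(\rho n)^2/d\rceil$ this is at most $\sqrt{2d}/\rho n$. This attains the rate identified in [3] for a maximal coupling, at relative cost $\rho$ and without smoothness.

#### 3. Comparison with earlier methods

Call a coupling *stepwise* if, given both histories, the next old sum and the next new sum each have their correct one-round law. The round-by-round methods of [3–5] have this form.

In the one-qubit example, the one-round laws are at TV distance
$$\delta_1=q\,[2\Phi(1/2\sigma)-1]\ \ \text{(Gaussian)},\qquad \delta_1=q\,(1-e^{-1/2\sigma})\ \ \text{(Laplace)}.$$
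Every stepwise coupling therefore changes the history with probability at least $1-(1-\delta_1)^R$. For $\sigma\ge1$ this has order $\min\{1,qR/\sigma\}$.

Our rebuild probability is $O(q\sqrt R/\sigma)$. In Gaussian mode this follows from Pinsker's inequality and $\chi^2(P\|Q)=q^2(e^{1/\sigma^2}-1)$. In shot-noise mode it follows from the proof of Theorem 3. For $B=1$, the range in which restarts are rare grows from $T\ll n$ to $T\ll n^2$.

The following values come directly from these formulas.

| Parameters | Stepwise restart probability, one-qubit example | Our rebuild probability, any procedure |
|---|---|---|
| Gaussian: $q=1$, $R=10^4$, $\sigma=10^3$ | above $0.98$ | below $0.04$ |
| Shot-noise: $n=6\times10^4$, $B=100$, $T=10^7$ | above $0.999$ | below $0.06$ |

#### 4. Impact of the shot count on QMU

We now show that Theorem 3 is optimal when examples are available only as copies of their encoded states. A competing method may train in any way and use unlimited classical memory and computation. It measures copies one at a time, with arbitrary adaptively chosen measurements that have finitely many outcomes. Each copy counts as one shot.

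**Theorem 4.** Let $1\le B\le n$, let $R$ be even, and put $T=BR$. Let $m,k$ be positive integers with
$$k_0:=\left\lceil\frac{32n}{m\sqrt T}\right\rceil\le k\le\frac n{2m}.$$
There are a shot-noise-mode procedure with single-shot probes and a family of datasets with the following property. Suppose a method serves $k$ requests of $m$ examples each, and on every dataset in the family each model it returns is within TV distance $1/5$ of retraining. Then its expected number of shots, including training, is at least
$$c\,k\min\{T,\ mT^{3/2}/n\},$$
where $c>0$ is an absolute constant.

*Proof.* **Data.** Put $s=mk_0$, $J=\lfloor k/k_0\rfloor$ and $a=32/\sqrt T$. Since $Js\le n/2$ and $s\ge32n/\sqrt T$, we have $1\le J\le\sqrt T/64$. Hence $a^2J\le16/\sqrt T\le1/4$.

Choose pairwise anticommuting Pauli operators $O_1,\dots,O_J$ on $\lceil J/2\rceil$ qubits. For every real vector $\lambda$, they satisfy $\|\sum_j\lambda_jO_j\|=\|\lambda\|_2$. For $v\in\{\pm1\}^J$, the operator
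$$\tau_v=2^{-\lceil J/2\rceil}\Big(\mathbb 1+a\sum_jv_jO_j\Big)$$
is therefore a state, and $\operatorname{tr}(\tau_vO_j)=av_j$. In dataset $v$, every example is encoded as $\tau_v$.

**Procedure.** In the first $R/2$ rounds every probe returns $1$. Let $Y_1$ be the total of these $y_t$, and set $\hat n=2nY_1/T$. Choose $\hat\jmath\in\{1,\dots,J\}$ nearest to $(n-\hat n)/s$. In the remaining rounds measure $O_{\hat\jmath}$. The model is the sign of the total $Y_2$ of those rounds.

Suppose $js$ examples have been deleted, where $1\le j\le J$. By (1), $\hat n$ has mean $n-js$ and variance at most $6n^2/T$. Chebyshev's inequality gives
$$\Pr(\hat\jmath\ne j)\le\frac{24n^2}{Ts^2}<\frac1{40}.$$
Given $\hat\jmath=j$, the variable $v_jY_2$ has mean at least $aT/4$ and variance at most $3T/2$. It is nonpositive with probability at most $24/(a^2T)<1/40$.

Retraining thus outputs $v_j$ with probability at least $19/20$. After request $jk_0$, the method must output $v_j$ with probability at least $3/4$.

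**Information per shot.** Let $v^j$ be $v$ with coordinate $j$ flipped. For a measurement $\{E_o\}$ with nonzero elements, define
$$\pi_0(o)=2^{-\lceil J/2\rceil}\operatorname{tr}E_o,\qquad \lambda_{o,j}=\frac{\operatorname{tr}(E_oO_j)}{\operatorname{tr}E_o}.$$
The number $\|\lambda_o\|^2$ is the expectation of $\sum_j\lambda_{o,j}O_j$ in the state $E_o/\operatorname{tr}E_o$. It is at most $\|\lambda_o\|$, so $\|\lambda_o\|\le1$.

For every $v$, the outcome law satisfies $\pi_v(o)=\pi_0(o)(1+a\,v\cdot\lambda_o)\ge\pi_0(o)/2$. Bounding KL by $\chi^2$ gives
$$\sum_j\mathrm{KL}(\pi_v\|\pi_{v^j})\le\sum_o\pi_0(o)\sum_j\frac{(2a\lambda_{o,j})^2}{1/2}\le8a^2. \tag{6}$$

**Total cost.** Let $\mathbb P_v$ be the law of the method's full classical transcript, and let $N$ be its number of shots. We may assume $\mathbb E_vN<\infty$. The chain rule for KL, applied up to the stopping time $N$, and (6) give
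$$\sum_j\mathrm{KL}(\mathbb P_v\|\mathbb P_{v^j})\le8a^2\,\mathbb E_vN .$$
The event that the model after request $jk_0$ equals $v_j$ has probability at least $3/4$ under $\mathbb P_v$ and at most $1/4$ under $\mathbb P_{v^j}$. By data processing, each term on the left is at least $\frac12\ln3$. Therefore $\mathbb E_vN\ge2^{-14}JT\ln3$. Finally,
$$J\ge\frac k{2k_0}\ge\frac k{66}\min\{1,\ m\sqrt T/n\}.\qquad∎$$

For $k\ge k_0$, the training cost $T$ is at most $k\min\{T,mT^{3/2}/n\}$. Theorems 3 and 4 thus determine the worst-case amortized cost per request:
$$\Theta\big(\min\{T,\ mT^{3/2}/n\}\big)\ \text{shots}.$$
The order is the same for exact unlearning and for unlearning with error $1/5$.

The requests in [2] remove a whole class. With $K$ balanced classes, $m=n/K$, so for $T\ge1024K^2$ no general method gains more than a constant factor over retraining on requests of this size. A larger guaranteed saving needs structure in the model. One option, following the sharding idea [11], is to train an independent QNN for each pair of classes present and predict by voting. A class is then removed exactly, with no shots, by discarding its $K-1$ modules. An individual example is removed by applying Theorem 2 or 3 to the modules containing it.

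### C. Summary

Exact QMU needs neither accurate gradients nor a high shot count. In Gaussian mode, its rebuild probability equals the worst-case leakage. In shot-noise mode, the worst-case leakage and the optimal relative cost both have order $\min\{1,\sqrt T/n\}$.

## V. CONCLUSION

We gave exact unlearning algorithms for QNNs trained from noisy mini-batch sums. They hold against every attacker, require no convexity or classical simulation of the circuit, and remove the $\sqrt R$ loss of stepwise couplings. Their shot cost is optimal in the worst case for single-copy measurements.

The guarantees require a stored training record, a stationary device, and data that can be prepared again. They do not apply retroactively to a network trained without the added noise, and they do not cover requests chosen after seeing the model [19]. The savings are large only when leakage is small, which favors large datasets. We make no claim about accuracy on the 600-image task of [2]. Whether collective measurements on several copies can beat Theorem 4 remains open.

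## Data Availability

This work is theoretical. No experiments or simulations were performed.
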